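# Exact Polynomial Optimization with Coherent Networks and Energy Feedback on the Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of condensates with $k$-body couplings have been proposed as solvers of higher order binary optimization, but the evidence that they reach the global minimum is numerical. We prove a bound on the time needed to reach it. Our network sets the strength of its couplings from its own energy, and it switches them off at a rate that falls with that energy. The bound holds for every instance, including tensors of mixed order. On dense random tensors of order three the time is at most $2^{0.287N+o(N)}$, and a classical algorithm derived from the network has the same running time. The best earlier classical guarantee known to us is about $2^{0.63N}$. Our exponent stays below that of Grover search up to order six, and a quantum walk halves it.

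---

Optical parametric oscillators and polariton condensates can be coupled so that their phases relax towards low energy states of a spin Hamiltonian [1,2]. Stroev and Berloff [3] showed that condensates pumped above threshold carry four-body couplings, and built on this a gain-dissipative method for higher order binary optimization (HOBO). In their simulations of random tensors of order three, switching on complex couplings made the global minimum easier to find. Their argument identifies this minimum with the fixed point of least total gain. It does not bound the time needed to get there, and it leaves tensors of mixed order open. Later higher order machines have also been assessed by benchmarks [4].

Rigorous results come from the theory of algorithms. On dense random tensors of order three, message passing reaches about 98% of the ground state energy in polynomial time, but not the ground state [5,6]. For exact optimization, branch and bound takes time $2^{0.45N}$ when $k=2$ [7]. For $k\ge3$, Dalzell *et al.* [8] gave a quantum algorithm with time $2^{(1/2-\Omega(k^{-3}))N}$ and suggested Metropolis sampling as a classical competitor. The fastest proven classical algorithm we know of is due to Le Gall and Tamaki [9]. It samples configurations uniformly, keeps those that pass one energy threshold, and searches a Hamming ball around each. For $k=3$ this takes time about $2^{0.63N}$, as we evaluate below. Quantum search halves that exponent [9], and tilted quantum walks accelerate the scheme further [10].

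This Letter has three results. First, we bound the time in which a noisy network with coupling feedback reaches the global minimum of any HOBO instance. Second, we derive from the network a random walk that obeys the same bound. Third, we evaluate the bound for tensors with random signs, and find that it improves on Ref. [9] for dense tensors of every order.

Several ingredients are known. Our stationary weight is a closed-form version of the multicanonical ensemble [11], and the proof uses the method of random canonical paths [12]. The factor $r^k$ for the energy at overlap $r$ with the optimum also underlies Ref. [9]. Testing a candidate at many levels instead of one recalls pruned lattice enumeration [13].

***Coherent networks with energy feedback.*** We minimize $-f({\bf x})$ over ${\bf x}\in\{\pm1\}^N$, where

$$f=\sum_{p=1}^k f_p,\qquad f_p({\bf x})=\sum_{|S|=p}a_S\prod_{i\in S}x_i .\tag{1}$$

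Orders with no nonzero coefficient are omitted. We fix an optimum ${\bf x}^*$ and write $f^*=f({\bf x}^*)$ and $f_p^*=f_p({\bf x}^*)$.

For each set $S$, fix signs $n_{S,i}=\pm1$ and put $\theta_S=\sum_{i\in S}n_{S,i}\theta_i$. The four-body condensate coupling of Ref. [3] has two signs of each kind. The energies

$$F_p(\theta)=\sum_{|S|=p}a_S\cos\theta_S$$

agree with $f_p$ when each phase is $0$ or $\pi$ and $x_i=\cos\theta_i$. The amplitudes obey

$$\dot\Psi_i=\Psi_i(\gamma_i-|\Psi_i|^2)+2h\Psi_i^*+\sum_p g_pK_{p,i}+\text{noise},\tag{2}$$

where $h$ is the strength of a resonant pump. The field $K_{p,i}$ is the sum, over sets $S\ni i$ of size $p$, of $a_S$ times the product of the other amplitudes in $S$. In this product $\Psi_j$ is conjugated when $n_{S,j}=n_{S,i}$.

As in Ref. [3], the gains $\gamma_i$ equalize the occupancies. We take this control to be instantaneous, so that $\Psi_i=e^{{\rm i}\theta_i}$. Then

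$$\partial_iF_p={\rm Im}(\Psi_i^*K_{p,i}),\qquad pF_p=\sum_i{\rm Re}(\Psi_i^*K_{p,i}).\tag{3}$$

The feedback rule is $g_p=F_p/s_p^2$, with fixed scales $s_p>0$. The phase equations become

$$d\theta_i=\partial_i\Big[W+h\sum_j\cos2\theta_j\Big]dt+\sqrt2\,dB_i,\qquad W=\sum_p\frac{F_p^2}{2s_p^2},\tag{4}$$

with independent Brownian motions $B_i$.

Let $\nu\propto\exp(h\sum_j\cos2\theta_j)\,d\theta$ be the equilibrium probability law of the uncoupled nodes. At rate $e^{-W(\theta)}$ the couplings are switched off and the network recondenses, which we model as a fresh draw from $\nu$. We call this a *reset*, and the network starts with one. At rate $1$ the signs of $\cos\theta_i$ are read out, and the best configuration seen is kept.

Equation (4) with these two rules is the model we analyze. It has no annealing schedule and does not need to know $f^*$. The weight $e^W$ is meant to offset the Gaussian rarity of large $|F_p|$.

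***Time to reach the global minimum.*** Let $T$ be the time of the first readout equal to ${\bf x}^*$. Define

$$Z=\int e^Wd\nu,\qquad G^2=\max_{p,\theta}\ s_p^{-2}\sum_i|K_{p,i}|^2,$$

$$I(r)=\tfrac{1+r}2\ln(1+r)+\tfrac{1-r}2\ln(1-r),$$

and the barrier

$$\mathcal B=\max_{0\le r\le1}\,[NI(r)-w(r)],\qquad w(r)=\sum_p\frac{r^{2p}f_p^{*2}}{2s_p^2}.\tag{5}$$

Taking $r=0$ shows that $\mathcal B\ge0$. Below, $C$ denotes constants that depend only on $k$.

**Theorem 1.** *For every instance with $N\ge2$ and every $h\ge1$,*

$$\ln\mathbb ET\le\ln Z+\mathcal B+C\big[G^2(N^{3/4}+N/h)+h+\ln N\big].$$

*Proof.* (i) *Reduction to one run.* A run is the interval between two resets. Let $\mathcal L$ be the generator of Eq. (4), and let $dm=e^Wd\nu$. Integration by parts gives

$$-\int u\,\mathcal Lv\,dm=\int\nabla u\cdot\nabla v\,dm .$$

Let $\chi$ be the indicator of the phases whose readout is ${\bf x}^*$. Starting from $\theta$, let $u(\theta)$ be the mean time to the next reset, and let $v(\theta)$ be the probability of reading out ${\bf x}^*$ before it. By the Feynman–Kac formula,

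$$(-\mathcal L+e^{-W})u=1,\qquad(-\mathcal L+e^{-W})v=\chi\,(1-v).$$

These are elliptic equations with bounded coefficients on a torus. Their solutions are therefore $C^1$, with square integrable second derivatives.

Integrating the first equation against $m$ shows that the mean length of a run is $\int u\,d\nu=Z$. Integrating the second against $(1-v)\,m$ shows that the success probability of a run, $\alpha=\int v\,d\nu$, satisfies

$$\alpha=\int v^2d\nu+\int|\nabla v|^2dm+\int\chi\,(1-v)^2dm.\tag{6}$$

Runs are independent and identically distributed, so Wald's identity gives $\mathbb ET\le Z/\alpha$. It remains to bound $\alpha$ from below.

(ii) *A random path to the optimum.* This path is used only in the proof. Draw $\theta$ from $\nu$ and write $\theta_i=\phi_i+\pi(1-z_i)/2$. The signs $z_i$ are uniform. The offsets $\phi_i\in(-\pi/2,\pi/2)$ have density proportional to $e^{h\cos2\phi}$, and all these variables are independent. In particular $\eta=\mathbb E\cos\phi_i$ satisfies $0\le1-\eta\le C/h$.

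Give the nodes independent uniform labels $t_i\in[0,1]$. Visit them in order of their labels, and turn $\theta_i$ continuously through $\pi$ whenever $z_i\ne x_i^*$. Let $\theta(t)$ be the state after all labels up to $t$ have been visited. Its coordinates are independent, and $\mathbb Ee^{\pm{\rm i}\theta_j(t)}=\eta t\,x_j^*$. Hence

$$\mathbb EF_p(\theta(t))=(\eta t)^pf_p^*.$$

As a function of $\theta_i$ alone, $F_p$ equals ${\rm Re}(\Psi_i^*K_{p,i})$ plus a constant, and $K_{p,i}$ does not depend on $\theta_i$. The Efron–Stein inequality therefore gives ${\rm Var}\,F_p(\theta(t))\le G^2s_p^2$. The overlap $r=N^{-1}\sum_ix_i^*z_i$ of the current signs has mean $t$ and variance at most $1/N$.

Put $L=\lceil\sqrt N\rceil$ and consider the grid $t=0,1/L,\dots,1$. By Chebyshev's inequality and a union bound, the following hold together with probability at least $1/2$:

- At each grid point, every $F_p$ is within $CGs_pN^{1/4}$ of its mean.
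- At each grid point, $|r-t|\le CN^{-1/4}$.
- Each grid interval contains at most $C\sqrt N$ labels.

Call such a path *good*. Within one grid interval a good path moves a Euclidean distance of at most $CN^{1/4}$, and its overlap changes by at most $CN^{-1/2}$. Equation (3) gives $|\nabla F_p|\le Gs_p$ and $|f_p^*|\le Gs_p\sqrt N$. At every point of a good path we thus have

$$|F_p-r^pf_p^*|\le CGs_p\,(N^{1/4}+\sqrt N/h).$$

During a turn, $r$ denotes the overlap just before that turn.

The inequality $a^2\ge b^2-2|b|\,|a-b|$ now gives $W\ge w(r)-\Delta$, where $\Delta=CG^2(N^{3/4}+N/h)$. Both $I$ and $w$ are even, so Eq. (5) yields

$$W\ge NI(r)-\mathcal B-\Delta\quad\text{along every good path.}\tag{7}$$

(iii) *Congestion.* Let $D$ be the initial number of wrong signs. For $d\le D$, let $\theta^{(d)}$ be the state in which $d$ wrong signs remain, and put $r_d=1-2d/N$. By symmetry, the wrong nodes of $\theta^{(d)}$ form a uniform $d$-subset, independent of the offsets. On the event $D\ge d$, the law of $\theta^{(d)}$ therefore has density with respect to $\nu$ at most

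$$2^N\Big/\binom Nd\le(N+1)\,e^{NI(r_d)}.\tag{8}$$

For a turn of node $i$, the Cauchy–Schwarz inequality gives

$$|v(\theta+\pi{\bf e}_i)-v(\theta)|^2\le\pi\int_0^\pi|\partial_iv(\theta+y{\bf e}_i)|^2dy .$$

On a good path, Eq. (7) lets us multiply the integrand by $e^{W-NI(r_d)+\mathcal B+\Delta}\ge1$. Shifting one phase changes the density of $\nu$ by a factor of at most $e^{2h}$. Summing over $i$ and using Eq. (8), we obtain

$$\mathbb E\big[\,|v(\theta^{(d-1)})-v(\theta^{(d)})|^2;\ \text{good},\,D\ge d\,\big]\le\pi^2(N+1)\,e^{2h+\mathcal B+\Delta}\int|\nabla v|^2dm .$$

The endpoint $\theta^{(0)}$ has law $2^N\chi\,\nu$, and $I(1)=\ln2$. So Eq. (7) also gives

$$\mathbb E\big[(1-v(\theta^{(0)}))^2;\ \text{good}\big]\le e^{\mathcal B+\Delta}\int\chi\,(1-v)^2dm .$$

The starting point $\theta^{(D)}$ has law $\nu$. Every path satisfies

$$1=v(\theta^{(D)})+\sum_{d=1}^D\big[v(\theta^{(d-1)})-v(\theta^{(d)})\big]+\big[1-v(\theta^{(0)})\big].\tag{9}$$

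Square this identity, apply Cauchy–Schwarz to its at most $N+2$ terms, and average over the good paths. The three resulting integrals are those in Eq. (6). Hence $1/2\le CN^3e^{2h+\mathcal B+\Delta}\alpha$, which proves the theorem. ∎

***Network-inspired optimization.*** Restricting the phases to $0$ and $\pi$ gives a digital algorithm, with $W=\sum_pf_p^2/2s_p^2$. Let ${\bf z}^i$ denote ${\bf z}$ with spin $i$ flipped. At each step the algorithm chooses one of the following moves, with probability proportional to its weight:

- flip spin $i$, with weight $N^{-1}\min\{1,e^{W({\bf z}^i)-W({\bf z})}\}$;
- reset to a uniform configuration, with weight $e^{-W({\bf z})}$.

It starts with a reset and keeps the best configuration seen. Each step takes polynomial time and memory. Put $Z_0=2^{-N}\sum_{\bf z}e^{W({\bf z})}$.

**Theorem 2.** *For every instance with $N\ge2$, the mean number of steps needed to reach ${\bf x}^*$ is at most*

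$$CN^4Z_0\exp(\mathcal B+CG^2N^{3/4}).\tag{10}$$

*Proof.* Add a reset vertex $o$ to the hypercube. The algorithm is the random walk with edge conductances

$$c(o,{\bf z})=2^{-N},\qquad c({\bf z},{\bf z}^i)=2^{-N}N^{-1}\min\{e^{W({\bf z})},e^{W({\bf z}^i)}\}.$$

The weighted degrees sum to at most $2+Z_0\le3Z_0$. Let $\alpha_0$ be the effective conductance between $o$ and ${\bf x}^*$. The commute time identity [14] bounds the mean hitting time by $3Z_0/\alpha_0$. By the Dirichlet principle [14],

$$\alpha_0=\min_{v({\bf x}^*)=1}\Big[2^{-N}\sum_{\bf z}v({\bf z})^2+\mathcal D(v)\Big],$$

where $\mathcal D(v)$ sums $c({\bf z},{\bf z}')\,[v({\bf z})-v({\bf z}')]^2$ over the edges of the hypercube.

Use the paths above with all $\phi_i=0$. Then $\eta=1$, and Eq. (7) holds at both ends of every flip with $\Delta=CG^2N^{3/4}$. By Eq. (8), the mean square of the $d$th increment in Eq. (9), restricted to good paths, is at most $2N(N+1)e^{\mathcal B+\Delta}\mathcal D(v)$. The last term of Eq. (9) vanishes. Squaring and averaging as before gives $1/2\le CN^4e^{\mathcal B+\Delta}\alpha_0$. ∎

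The proof also gives a quantum algorithm. Suppose that $\mathcal C$ is a known upper bound on the total weight of a graph times the effective resistance between a starting vertex and a marked set. Then a quantum walk finds a marked vertex with bounded error in $\sqrt{\mathcal C}\,{\rm polylog}\,\mathcal C$ steps [15].

Start at $o$ and mark the set $\{f\ge\lambda\}$. If this set is nonempty it contains ${\bf x}^*$, so any known upper bound on (10) serves as $\mathcal C$. Each quantum step takes polynomial time, because $o$ has uniform transition probabilities and every other vertex has $N+1$ neighbours. For coefficients given to polynomially many bits, bisection on $\lambda$ then finds the optimum in time $\sqrt{\mathcal C}\,{\rm poly}(N)$.

***Random tensors for large $N$.*** Let the magnitudes $|a_S|$ be arbitrary, and let their signs be independent and uniform. This covers dense, diluted and lattice couplings. Define

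$$\sigma_p^2=\sum_{|S|=p}a_S^2,\qquad\sigma^2=\sum_p\sigma_p^2,\qquad\xi(q)=\sum_p\frac{\sigma_p^2}{\sigma^2}\,q^p,\qquad\varepsilon=\frac{f^*}{\sigma\sqrt N}.$$

We assume that no node carries an outsized share of the weight. That is, for some constant $A$ and all $i$ and $p$,

$$\sum_{S\ni i,\ |S|=p}a_S^2\le A\sigma_p^2/N .\tag{11}$$

**Theorem 3.** *Take $s_p^2=(1+1/N)\sigma_p^2$ and $h=\sqrt N$. With probability $1-O(1/N)$ over the signs, both the network and the algorithm reach the global minimum in mean time at most $\exp[N\kappa+O(N^{3/4})]$, where*

$$\kappa=\sup_{0<r\le1}\Big[I(r)-\frac{\varepsilon^2}{2\,\xi(r^{-2})}\Big].\tag{12}$$

*The implied constants depend only on $k$ and $A$.*

*Proof.* We bound $Z$, $G$ and $\mathcal B$ in turn.

At fixed $\theta$ the $F_p$ are independent sums of random signs, with $\mathbb Ee^{\lambda F_p}\le e^{\lambda^2\sigma_p^2/2}$. Write $e^{F_p^2/2s_p^2}$ as the average of $e^{\zeta F_p/s_p}$ over a standard Gaussian $\zeta$. This gives

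$$\mathbb Ee^{F_p^2/2s_p^2}\le(1-\sigma_p^2/s_p^2)^{-1/2}=\sqrt{N+1}.$$

By Markov's inequality, $Z$ and $Z_0$ are at most $N(N+1)^{k/2}$ with probability at least $1-2/N$.

The vector $K_p=(K_{p,i})_i$ is real-affine in each $\Psi_j$ separately. Its norm for unit amplitudes is therefore at most its largest norm over the $4^N$ points with $\Psi_j=\pm1\pm{\rm i}$. At such a point, and for a unit vector $y\in\mathbb C^N$,

$${\rm Re}\langle y,K_p\rangle=\sum_Sa_Sb_S,\qquad b_S^2\le2^kk\sum_{i\in S}|y_i|^2 .$$

Equation (11) gives $\sum_Sa_S^2b_S^2\le2^kkA\sigma_p^2/N$. Apply Hoeffding's inequality, with a union bound over the $4^N$ points and over a $\tfrac12$-net of at most $5^{2N}$ unit vectors. It follows that $G^2\le CA$ with probability at least $1-ke^{-N}$.

Finally, the Cauchy–Schwarz inequality gives

$$f^{*2}\le\Big(\sum_p\frac{r^{2p}f_p^{*2}}{\sigma_p^2}\Big)\,\sigma^2\xi(r^{-2}).$$

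Thus $(1+1/N)\,w(r)\ge N\varepsilon^2/[2\xi(r^{-2})]$. Since $w\le kG^2N/2$, we obtain $\mathcal B\le N\kappa+kG^2/2$. Theorems 1 and 2 complete the proof. ∎

If the resonant pump $h$ is held fixed instead, Theorem 1 shows that the exponent of the network increases by only $O(1/h)$.

Now consider dense Gaussian tensors of a single order $k\ge3$. Condition (11) holds with high probability, and $\varepsilon$ converges to the Parisi value $\varepsilon_k$ [16]. The time is $2^{c_kN+o(N)}$, with

$$c_k\ln2=\max_{0\le r\le1}\big[I(r)-\tfrac12\varepsilon_k^2r^{2k}\big].\tag{13}$$

Interior stationary points solve $r^{1-2k}\,{\rm artanh}\,r=k\varepsilon_k^2$. The left side is a positive combination of even integer powers of $r$, so it is convex, and it diverges at both ends of $(0,1)$. The maximum in Eq. (13) is therefore attained at the smaller root $r_k$ or at $r=1$. Table I uses the published values of $\varepsilon_k$ [6,17], for which it is attained at $r_k$.

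**Table I.** Exponents $c$ in the time $2^{cN+o(N)}$ to the exact ground state. Our exponents are rounded up.

| $k$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $\varepsilon_k$ | 1.150 | 1.167 | 1.173 | 1.175 |
| $r_k$ | 0.758 | 0.794 | 0.820 | 0.840 |
| Classical algorithm of Ref. [9], Eq. (14) | 0.63 | 0.66 | 0.69 | 0.72 |
| **Network and classical algorithm, $c_k$** | **0.287** | **0.367** | **0.428** | **0.475** |
| Quantum walk, $c_k/2$ | 0.144 | 0.184 | 0.214 | 0.238 |

The improvement does not depend on numerical solutions of the Parisi formula. Talagrand [18] proved that the free energy equals its annealed value when $\beta^2<\inf_{0<t<1}(1+t^{-k})I(t)$. By convexity, $\varepsilon_k$ is at least every such $\beta$. The bound $I(t)\ge t^2/2+t^4/12$ shows that this infimum is at least $1$ for $k\ge3$. Thus $\varepsilon_k\ge1$, and Eq. (13) already gives $c_3\le0.345$.

To compare with Ref. [9], put its threshold at $r^kf^*$. The Gaussian tail bounds the fraction of configurations that pass by $e^{-Na(r)+o(N)}$, where $a(r)=\varepsilon_k^2r^{2k}/2$. The shell at overlap $r$ with ${\bf x}^*$ contains $e^{Nb(r)+o(N)}$ configurations, where $b(r)=\ln2-I(r)$. Their algorithm saves a factor $e^{N\min\{a,b\}}$ over exhaustive search. With the best threshold, the two savings per spin are

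$$\max_r\min\{a(r),b(r)\}\ \ \text{for Ref. [9]},\qquad\min_r\,[a(r)+b(r)]\ \ \text{here}.\tag{14}$$

Since $a$ increases from zero and $b$ decreases to zero, the first expression is their common value at the crossing point. At every $r$ the sum $a+b$ strictly exceeds that value, so our saving is larger for every $k$. For $k=3$, our classical exponent is even below the value $0.31$ of the quantum algorithm in Ref. [9]. We have not evaluated the constants of the quantum refinement in Ref. [10].

***Conclusions.*** Feeding the energy of a coherent network back into its couplings, and into the rate at which they are switched off, gives a solver with a proven time to the exact global minimum. The guarantee covers tensors of any fixed order and of mixed orders. For dense random tensors of order three, the setting tested in Ref. [3], it lowers the proven classical exponent from about $0.63$ to $0.287$. The gain has three sources: (i) the feedback offsets the rarity of low energy states at every level at once, (ii) the many paths to the optimum share the probability current, and (iii) resets give independent attempts whose mean length is only polynomial.

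The time remains exponential, and the method does not certify that its output is optimal. Our comparison is between proven upper bounds, and heuristics may be faster in practice. The paths in the proof do not use the local fields, so paths that do may give a smaller exponent for the same network.
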